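# A direct proof of the Lin–Niu range theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Niu determined the Elliott invariants of the unital simple separable nuclear $\mathcal Z$-stable C\*-algebras that satisfy the UCT and have tracial rank at most one after tensoring with UHF algebras. We realize all these invariants by one inductive construction, which uses no earlier range theorem beyond that for AF algebras and no classification theorem. The building blocks are interval algebras with finitely many arms attached. One identity for the connecting maps controls simplicity, traces and tracial rank.

## 1. Introduction

Let $\mathcal A$ be the class of unital simple separable nuclear C\*-algebras $A$ that satisfy the UCT and have $\mathrm{TR}(A\otimes U)\le1$ for every UHF algebra $U$ of infinite type.

Recall the meaning of $\mathrm{TR}(D)\le 1$ for a unital simple algebra $D$. Given a finite set $\mathcal F\subset D$, $\varepsilon>0$ and a nonzero $a\in D_+$, there must be a subalgebra $D_0$ with unit $p$ such that:

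- $D_0$ is a finite direct sum of matrix algebras over finite CW complexes of dimension at most one;
- $\|[p,x]\|\le\varepsilon$ and $\operatorname{dist}(pxp,D_0)\le\varepsilon$ for $x\in\mathcal F$;
- $1-p$ is equivalent to a projection in $\overline{aDa}$.

An ordered group $G$ is *rationally Riesz* if, whenever $x_1,x_2\le y_1,y_2$, there are $z\in G$ and positive integers $m,n$ with $mx_i\le nz\le my_j$ for all $i,j$. The following is the main theorem of [LN].

**Theorem.** *Let $(G,G^+,u)$ be a countable, simple, weakly unperforated, rationally Riesz ordered group with order unit, and let $S$ be its state space. Let $G_1$ be a countable abelian group, $\Delta$ a metrizable Choquet simplex, and $r:\Delta\to S$ a continuous affine surjection taking extreme points to extreme points. Then there is a $\mathcal Z$-stable $A\in\mathcal A$, unique up to isomorphism, with*
$$(K_0(A),K_0(A)^+,[1],K_1(A),T(A),r_A)\cong(G,G^+,u,G_1,\Delta,r).$$
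*Moreover, $A$ is an inductive limit of subhomogeneous algebras.*

The last assertion implies the local approximation by subhomogeneous algebras stated in [LN].

### Earlier proofs

Uniqueness is Lin's classification theorem [L2, Corollary 11.9]: $\mathcal Z$-stable members of $\mathcal A$ with isomorphic Elliott invariants are isomorphic. Lin and Niu quote it, and so do we. What they prove, and what we prove again, is existence.

Their proof uses range theorems of Elliott [E], Villadsen [V1] and Jiang–Su [JS], and Mygind's classification of limits of dimension drop circle algebras. It also needs an existence theorem for homomorphisms within $\mathcal A$, derived from the asymptotic uniqueness theorems of [L2] and Winter's localization method.

The shortest route that I know today starts from Elliott's model for the invariant, tensored with $\mathcal Z$; call it $A$. Later versions of this model are in [GLN, §13], [Li] and [IR]. Villadsen's theorem [V2] gives an AH algebra with the invariant of $A\otimes U$, and that algebra has tracial rank at most one [L1, Theorem 2.5]. The general classification theorem [CGSTW, Theorem A] identifies it with $A\otimes U$. This deduction is brief, but it rests on two substantial constructions, a structure theorem for AH algebras, and classification.

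### What is new

The contribution is the existence proof below, which uses none of those results and no lemma of [LN]. It has three ingredients.

1. The traces come from Bauer's maximum principle and Lazar's selection theorem, applied to an arbitrary Bratteli diagram (Lemma 1).
2. Modulo infinitesimals, $G$ is cut out of a dimension group by finitely many congruences at each stage. Each congruence is imposed by one dimension drop arm. Connecting maps then come from a calculation with characters of a finite group.
3. Padding the arms gives an exact identity $(\varphi(c)\otimes1)s(1)=s(\psi(c))$, where $\varphi$ is the connecting map and $\psi$ maps into an interval algebra (Proposition 4). No estimates along the arms are needed, and the tracial rank is checked from its definition.

Several ideas are borrowed. Cutting $K_0$ out of a dimension group with interval algebras, and carrying the remaining K-theory on a homogeneous summand, go back to [E]. Inserting a few point evaluations to get simplicity is as in [G, E]. Approximating Markov operators by diagonal maps is due to Thomsen [T], and Lemma 2 is a finite-stage form of the result of [V1]. The concentration argument in Lemma 1 is that of Vershik and Kerov [VK]. A rotation between tensor factors like ours appears in [R, Lemma 4.2]. As in [IR], we tensor with $\mathcal Z$ at the end and read the order on $K_0$ from the traces.

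### Results used for existence

Besides basic C\*-algebra theory and K-theory, we use the following.

- **(Q1)** In a simple weakly unperforated ordered group, the nonzero positive elements are exactly those on which every state is strictly positive [Bl, Theorem 6.8.5].
- **(Q2)** A countable unperforated ordered group with Riesz interpolation and an order unit is the scaled $K_0$-group of a unital AF algebra [EHS]. Its states correspond to the traces of that algebra.
- **(Q3)** An upper semicontinuous convex function on a compact convex set attains its maximum at an extreme point [Ba].
- **(Q4)** A lower semicontinuous set-valued map from a Choquet simplex to $\mathbb R^k$, with nonempty closed values and convex graph, has a continuous affine selection [La, Theorem 3.1].
- **(Q5)** The algebra $\mathcal Z$ is a unital simple limit of subhomogeneous algebras, with a unique trace and the K-theory of $\mathbb C$, including the unit. It satisfies $\mathcal Z\otimes\mathcal Z\cong\mathcal Z$, and $\mathcal Z\otimes U\cong U$ for infinite-dimensional UHF algebras $U$ [JS].
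- **(Q6)** In a unital simple exact $\mathcal Z$-stable algebra, let $p$ be a projection and $a$ a nonzero positive contraction with $\tau(p)<\tau(a)$ for all traces $\tau$. Then $p$ is equivalent to a projection in the hereditary subalgebra generated by $a$. This is a special case of [R, Corollary 4.6].

**Conventions.** A *trace* is a tracial state. A *representation* is unital and finite-dimensional. For a representation $\pi$, we write $[\pi]$ for the rank homomorphism $K_0\to\mathbb Z$, and $k\pi$ for the direct sum of $k$ copies. We write $\pi\simeq\pi'$ if the two are joined by a pointwise continuous path of representations after a unitary identification of their spaces. The identification does not matter, because unitary groups are connected.

## 2. Interval algebras and traces

Let $\rho:G\to\operatorname{Aff}(S)$ be evaluation. Put
$$J=\ker\rho,\qquad H=\mathbb Q\,\rho(G),$$
and let $H^+$ consist of $0$ and the strictly positive functions in $H$. Then $H$ is simple and unperforated, with order unit $1$ and state space $S$.

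The group $H$ also has interpolation. It suffices to interpolate strict inequalities $x_i<y_j$. Clear denominators and lift them to $G$ using (Q1). The rational Riesz property then gives the interpolant $\frac nm\rho(z)$.

By (Q2), $H=K_0(F)$ for an AF algebra $F=\overline{\bigcup F_n}$, where $\mathbb C=F_0\subset F_1\subset\cdots$ are finite-dimensional unital subalgebras. For $t\in\Delta$, let $\bar t$ be the trace on $F$ corresponding to $r(t)$. Each $\bar t$ is faithful, every trace of $F$ has this form, and $\bar t$ is extreme when $t$ is.

Let $z_i$, $i\in I_n$, be the minimal central projections of $F_n$, and let $\mathrm{tr}_i$ be the corresponding extreme traces. For $m\ge n$ and $l\in I_m$, let $k_{li}$ be the multiplicity of $z_iF_n$ in $z_lF_m$. Write
$$z_lz_i=\sum_{j=1}^{k_{li}}e_{lij}$$
as a sum of minimal projections of $F_n'\cap F_m$.

For fixed $n$, we have $\min_{l,i}k_{li}\to\infty$ as $m\to\infty$. Indeed, for any $K$, the class in $H$ of a minimal projection of $F_n$ is $K$ times an order unit. At a late enough stage, all coordinates of that order unit are positive.

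Put $B_n=C([0,1],F_n)$, which contains $F_n$ as the constants. A *chart of level $n$* is a continuous affine map $t\mapsto a_t$ from $\Delta$ to $T(B_n)$ such that $a_t=\bar t$ on $F_n$.

**Lemma 1.** *Fix $n$, a finite set $\mathcal G\subset\operatorname{Aff}(\Delta)$ and $\varepsilon>0$. For all large $m$ there are paths $\beta_l:[0,1]\to\Delta$, $l\in I_m$, and a chart $a$ of level $m$ such that*
$$\big\|(\overline{\beta_l(y)}-\mathrm{tr}_l)|_{F_n}\big\|\le\varepsilon,\qquad |a_t(g^\beta)-g(t)|\le\varepsilon$$
*for all $l,y,t$ and all $g\in\mathcal G$. Here $g^\beta=\sum_l(g\circ\beta_l)z_l\in B_m$.*

*Proof.* For $l\in I_m$, consider the compact convex set
$$\Delta_l=\{t\in\Delta:\|(\bar t-\mathrm{tr}_l)|_{F_n}\|\le\varepsilon\}.$$
For large $m$ all these sets are nonempty. This is because any sequence $\mathrm{tr}_{l_m}$ with $m\to\infty$ has a subsequence converging on every $F_k$ to a trace of $F$, and that trace is some $\bar t$. For such $m$, define
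$$\delta_m(t)=\min_{(t_l)\in\prod_{l\in I_m}\Delta_l}\ \max_{g\in\mathcal G}\Big|g(t)-\sum_l\bar t(z_l)g(t_l)\Big|.$$
This function is continuous. It is convex because each $\Delta_l$ is convex and each weight $\bar t(z_l)$ is affine in $t$.

Also $\delta_{m+1}\le\delta_m$. Given $(t_l)$ and $l'\in I_{m+1}$, put $t_{l'}=\sum_l\mathrm{tr}_{l'}(z_l)t_l$. Then $t_{l'}\in\Delta_{l'}$ and $\sum_{l'}\bar t(z_{l'})t_{l'}=\sum_l\bar t(z_l)t_l$.

We claim that $\delta_m(t)\to0$ when $t$ is extreme. For self-adjoint $x\in F_n$, let $p_m$ be the sum of those $z_l$, $l\in I_m$, with $\mathrm{tr}_l(x)>\bar t(x)$. Since $p_m$ commutes with $F_m$, every weak\* cluster point of $\bar t(p_m\,\cdot\,)$ is a positive tracial functional dominated by $\bar t$. As $\bar t$ is extreme, it is a multiple of $\bar t$. Hence
$$\sum_{l\in I_m}\bar t(z_l)\,|\mathrm{tr}_l(x)-\bar t(x)|=2\big(\bar t(p_mx)-\bar t(p_m)\bar t(x)\big)\longrightarrow0.$$
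Since $F_n$ is finite-dimensional, the total weight $\sum\{\bar t(z_l):t\notin\Delta_l\}$ tends to zero. Choosing $t_l=t$ whenever $t\in\Delta_l$ proves the claim.

By (Q3), the upper semicontinuous convex function $\lim_m\delta_m$ is zero. By Dini's theorem, $\max\delta_m<\varepsilon$ for all large $m$.

Fix such an $m$, and choose a sufficiently fine finite net $(t_{lj})_j$ in each $\Delta_l$. Then for every $t$, the system
$$w_{lj}\ge0,\qquad\sum_jw_{lj}=\bar t(z_l),\qquad\max_{g\in\mathcal G}\Big|g(t)-\sum_{l,j}w_{lj}g(t_{lj})\Big|\le\varepsilon$$
has a solution for which the last inequality is strict. Let $\Phi(t)$ be the set of all solutions. The map $\Phi$ has closed values and convex graph. It is lower semicontinuous: strict solutions are dense in $\Phi(t)$, and a strict solution $w$ gives the solution $w_{lj}\,\overline{t'}(z_l)/\bar t(z_l)$ for $t'$ near $t$.

By (Q4) there is a continuous affine selection $w(t)$. Choose distinct $y_j\in[0,1]$ and paths $\beta_l$ in $\Delta_l$ with $\beta_l(y_j)=t_{lj}$. The required chart is $a_t(f)=\sum_{l,j}w_{lj}(t)\,\mathrm{tr}_l(f(y_j))$. ∎

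Call a homomorphism $\theta:B_n\to B_m$ *diagonal* if
$$\theta(f)(y)=\sum_{l,i,j}f(\lambda_{lij}(y))\,e_{lij}$$
for some continuous maps $\lambda_{lij}:[0,1]\to[0,1]$.

**Lemma 2.** *Let $a$ be a chart of level $n$, and let $\mathcal F\subset B_n$ be a finite set of self-adjoint contractions. Let $g\in\operatorname{Aff}(\Delta)$ with $\|g\|\le1$, and let $\varepsilon>0$. For all large $m$ there are a chart $a'$ of level $m$ and a diagonal $\theta:B_n\to B_m$ such that:*

*(a) $|a'_t(\theta(f))-a_t(f)|\le\varepsilon$ for all $t\in\Delta$ and $f\in\mathcal F$;*

*(b) for each $\sigma\in T(B_m)$ there is $t\in\Delta$ with $|\sigma(\theta(f))-a_t(f)|\le\varepsilon$ for all $f\in\mathcal F$;*

*(c) some self-adjoint contraction $b\in B_m$ satisfies $|a'_t(b)-g(t)|\le\varepsilon$ for all $t$.*

*Proof.* For a probability measure $\mu$ on $[0,1]$, let $\lambda^k_j(\mu)$ be the mean of its quantile function over $[\frac{j-1}k,\frac jk]$. This is weak\* continuous in $\mu$, since weak\* convergence gives almost everywhere convergence of quantile functions. By monotonicity, the step function with these values is within $1/k$ of the quantile function in $L^1$. Therefore
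$$\frac1k\sum_{j=1}^kh(\lambda_j^k(\mu))\longrightarrow\int h\,d\mu\quad\text{uniformly in }\mu\tag{1}$$
for Lipschitz $h$, and hence for every continuous $h$.

For $f\in\mathcal F$ put $\hat f(t)=a_t(f)$. Since $a$ is a chart,
$$\hat f(t)=\sum_{i\in I_n}\bar t(z_i)\int\mathrm{tr}_i\circ f\;d\mu_{i,t}$$
for probability measures $\mu_{i,t}$ depending continuously on $t$. Apply Lemma 1 to $\{g\}\cup\{\hat f:f\in\mathcal F\}$ and $\varepsilon/3$, obtaining $\beta$ and $a'$. Define $\theta$ by $\lambda_{lij}(y)=\lambda_j^{k_{li}}(\mu_{i,\beta_l(y)})$. Then
$$\mathrm{tr}_l(\theta(f)(y))=\sum_i\mathrm{tr}_l(z_i)\,\frac1{k_{li}}\sum_j\mathrm{tr}_i\big(f(\lambda_{lij}(y))\big).$$
For large $m$ this is within $2\varepsilon/3$ of $\hat f(\beta_l(y))$, by (1) and the first estimate of Lemma 1. Hence
$$|\sigma(\theta(f))-\sigma(\hat f^\beta)|\le2\varepsilon/3\qquad(\sigma\in T(B_m)).$$
Taking $\sigma=a'_t$ gives (a). For (b), regard $\sigma$ as a probability measure on $I_m\times[0,1]$, and let $t$ be the barycentre of its image under $\beta$. For (c), take $b=g^\beta$. ∎

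## 3. Building blocks

Fix a path-connected compact metrizable space $X$, with base point $x_0$, such that
$$\widetilde K^0(X)=J,\qquad K^1(X)=G_1.$$
We recall the standard construction. Write a countable abelian group $\Gamma$ as the cokernel of an injective map between countable free abelian groups with chosen bases. This map is induced on $K_1$ by a homomorphism between direct sums of copies of $C_0(\mathbb R)$. To get it, assign disjoint intervals to the source generators, and realize each nonzero matrix entry by a map of that degree supported in the assigned interval. The mapping cone is commutative, with $K_0=\Gamma$ and $K_1=0$. Suspensions and direct sums now give a separable $C_0(Y)$ with $K_0=G_1$ and $K_1=J$. Let $X$ be the unreduced suspension of the one-point compactification of $Y$.

For a nonzero Hermitian vector bundle $V$, let $\operatorname{End}V$ be its C\*-algebra of continuous endomorphisms. Over $X$, we have $K_0(\operatorname{End}V)=K^0(X)=\mathbb Z\oplus J$ and $K_1(\operatorname{End}V)=G_1$. For a homomorphism $\eta$ into $\operatorname{End}V$, write $\tilde\eta$ for the $J$-component of $K_0(\eta)$.

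Let $P_n=K_0(B_n)=\mathbb Z^{I_n}$, let $\iota_n:P_n\to H$ be the canonical map, and put
$$L_n=\iota_n^{-1}(\rho(G)).$$
Since $H/\rho(G)$ is a torsion group, $P_n/L_n$ is finite. Since $L_n$ is free, we can choose $\zeta_n:L_n\to G$ with $\rho\zeta_n=\iota_n$. We take $\zeta_0(1)=u$.

Representations $\pi$ of $B_n$ are classified up to homotopy by $[\pi]$, and every nonnegative functional $P_n\to\mathbb Z$ occurs. Let $\nu_n$ be evaluation at $0$ followed by the direct sum of the irreducible representations of $F_n$. Thus $[\nu_n]=(1,\dots,1)$.

An *arm* is a triple $(V,d,\pi)$. Here $V$ is a nonzero Hermitian bundle over $X$ or over $\{x_0\}$, $d$ is a positive integer, and $\pi$ is a representation of $B_n$ on $W=V(x_0)\otimes\mathbb C^d$.

A *block of level $n$* is specified by arms $(V_j,d_j,\pi_j)$, $0\le j\le h$. We require that $V_0$ is over $X$, that $d_0=1$, that the other $V_j$ are over $\{x_0\}$, and that
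$$\big([\pi_j]\bmod d_j\big)_{j\ge1}\ \text{ induces an isomorphism }\ P_n/L_n\longrightarrow\bigoplus_{j\ge1}\mathbb Z/d_j.\tag{2}$$
The block is the algebra $C$ of all
$$\big(b,(f_j,v_j)_j\big)\in B_n\oplus\bigoplus_{j=0}^h\big(C([0,1],\operatorname{End}W_j)\oplus\operatorname{End}V_j\big)$$
such that
$$f_j(0)=\pi_j(b),\qquad f_j(1)=v_j(x_0)\otimes1_{d_j}.$$
It is unital, separable and subhomogeneous, and its irreducible representations are point evaluations.

Write $q:C\to B_n$ and $v_j:C\to\operatorname{End}V_j$ for the coordinate maps, which are surjective. Put $q^0(c)=q(c)(0)\in F_n$.

**Lemma 3.** *Let $C$ be a block of level $n$.*

*(a) The maps $(q_*,\tilde v_0):K_0(C)\to L_n\oplus J$ and $(v_0)_*:K_1(C)\to G_1$ are isomorphisms.*

*(b) Every homomorphism $K_0(C)\to J$ vanishing on $\ker q_*$ is a finite sum $\sum_i[\omega_i](\cdot)\,\xi_i$, with representations $\omega_i$ of $C$ and elements $\xi_i\in J$.*

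*(c) For every representation $\omega$ of $C$ there are a representation $\omega'$ and an integer $K\ge1$ with $\omega\oplus\omega'\simeq K\nu_nq$.*

*Proof.* The quotient of $C$ by $\bigoplus_jC_0((0,1),\operatorname{End}W_j)$ is $B_n\oplus\bigoplus_j\operatorname{End}V_j$. The six-term sequence reads
$$0\to K_0(C)\to P_n\oplus\mathbb Z^{h+1}\oplus J\xrightarrow{\ \partial\ }\mathbb Z^{h+1}\to K_1(C)\to G_1\to0,$$
where, up to sign, $\partial(x,w,\xi)=([\pi_j](x)-d_jw_j)_j$. By (2) and $d_0=1$, the map $\partial$ is onto. Its kernel is $R\oplus J$, where $R\subset P_n\oplus\mathbb Z^{h+1}$ projects isomorphically onto $L_n$. This proves (a).

The subgroup $R$ is a direct summand, being the kernel of a map to a free group. So every homomorphism $R\to J$ extends to $P_n\oplus\mathbb Z^{h+1}$. The coordinates of that group are ranks in representations of $C$, which proves (b).

For (c), we may assume that $\omega$ is a point evaluation. An evaluation inside arm $j$ is homotopic to $\pi_jq$. An evaluation of $v_j$ can be moved to $x_0$, so $d_j$ copies of it are homotopic to $\pi_jq$. All other point evaluations factor through $q$. Finally, every representation of $B_n$ is homotopic to a summand of some $K\nu_n$. ∎

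Define $\kappa:K_0(C)\to G$ and $\kappa:K_1(C)\to G_1$ by
$$\kappa=\zeta_nq_*+\tilde v_0\ \text{ on }K_0,\qquad\kappa=(v_0)_*\ \text{ on }K_1.$$
On $K_0$ we have $\rho\kappa=\iota_nq_*$.

## 4. Connecting maps

**Proposition 4.** *Let $C$ be a block of level $n$, let $m\ge n$, and let $0<\varepsilon<1$. Let $\psi:C\to B_m$ be a unital homomorphism homotopic to $q^0:C\to F_n\subset B_m$. Then there are a block $C'$ of level $m$, a unital homomorphism $\varphi:C\to C'$, an integer $N>1/\varepsilon$, and a homomorphism $s:B_m\to C'\otimes M_N$ such that:*

*(a) $q'\varphi=\psi$, and $\kappa'\varphi_*=\kappa$ on $K_0$ and $K_1$;*

*(b) $(\varphi(c)\otimes1)\,s(1)=s(\psi(c))$ for all $c\in C$;*

*(c) every trace of $C'\otimes M_N$ takes the value $1-1/N$ on $s(1)$.*

*Proof.* We first find provisional arms $(V,d,\pi)$ for a block of level $m$. Each will come with a unital homomorphism $\eta:C\to\operatorname{End}V$ satisfying
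$$\pi\psi\simeq d\,(\mathrm{ev}_{x_0}\eta).\tag{3}$$
Once (3) holds, the dimensions agree, and we regard $\pi$ as acting on $W=V(x_0)\otimes\mathbb C^d$. We treat one new arm at a time. The symbols $d_j,\pi_j,v_j$ refer to the old block $C$.

**Step 1: the arm over $X$.** The map $\zeta_nq_*-\zeta_m\psi_*$ takes values in $J$ and vanishes on $\ker q_*$. By Lemma 3(b), it equals some $\sum_i[\omega_i](\cdot)\xi_i$. Choose bundles $V^{(i)}$ over $X$ with reduced classes $\xi_i$, and put
$$\eta=v_0\oplus\bigoplus_i\big(\omega_i\otimes1_{V^{(i)}}\big).$$
Then
$$\zeta_m\psi_*+\tilde\eta=\kappa\ \text{ on }K_0,\qquad\eta_*=\kappa\ \text{ on }K_1.\tag{4}$$
Adding to $\eta$ a constant representation on a trivial bundle does not affect (4). Now $\nu_m\psi\simeq\nu_mq^0$, which contains $\nu_nq$. So by Lemma 3(c), we can add such a representation to arrange $\mathrm{ev}_{x_0}\eta\simeq K\nu_m\psi$ for some $K$. Let $V$ be the bundle on which $\eta$ now acts, and take $d=1$ and $\pi=K\nu_m$.

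**Step 2: the other arms.** Decompose $P_m/L_m$ into cyclic groups. For one factor $\mathbb Z/d$, lift the coordinate map to $\chi:P_m\to\mathbb Z$. Let $\chi_0$ be the composite of $\chi$ with $P_n\to P_m$.

Since $L_n$ maps into $L_m$, the function $\chi_0/d$ defines a character $P_n/L_n\to\mathbb Q/\mathbb Z$. By (2),
$$\frac{\chi_0}d=\sum_{j\ge1}p_j\frac{[\pi_j]}{d_j}+\chi_1$$
for some integers $p_j\ge0$ and some homomorphism $\chi_1:P_n\to\mathbb Z$. The character is annihilated by $d$, so each $dp_j/d_j$ is an integer.

Add a large multiple of $d[\nu_m]$ to $\chi$. This changes neither $\chi\bmod d$ nor the $p_j$, and it makes all coordinates of $\chi$ and $\chi_1$ positive. Thus $\chi=[\pi]$ and $\chi_1=[\omega]$ for representations $\pi$ of $B_m$ and $\omega$ of $B_n$. Moving along the old arms gives $\pi_jq\simeq d_jv_j$, so
$$\pi\psi\ \simeq\ \bigoplus_{j\ge1}\frac{dp_j}{d_j}\,\pi_jq\ \oplus\ d\,\omega q\ \simeq\ d\Big(\bigoplus_{j\ge1}p_jv_j\oplus\omega q\Big).$$
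Let $\eta$ be the representation in parentheses and $V$ its space. Then (3) holds.

**Step 3: padding.** Choose $N>1/\varepsilon$ congruent to $1$ modulo all the new integers $d$. Replace each provisional arm by $(V',d,\pi\otimes1_N)$, where
$$V'=V\oplus\big(W\otimes\mathbb C^{(N-1)/d}\big)$$
and the added summand is a trivial bundle. Here we identify
$$V'(x_0)\otimes\mathbb C^d=W\oplus(W\otimes\mathbb C^{N-1})=W\otimes\mathbb C^N.$$
The second summand is the range of $1\otimes E$, where $E=\operatorname{diag}(0,1,\dots,1)\in M_N$. Since $N[\pi]\equiv[\pi]\pmod d$, the padded arms satisfy (2) and define a block $C'$.

For each arm, (3) gives a path $(\gamma_y)_{y\in[0,1]}$ of representations of $C$ on $W$ with
$$\gamma_y=\pi\psi\ \text{ for }y\le\tfrac12,\qquad\gamma_1=(\mathrm{ev}_{x_0}\eta)\otimes1_d.$$
The projections $1\otimes E$ and $E\otimes1$ in $M_N\otimes M_N$ have equal rank. So there is a path of projections $Q_y$ with
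$$Q_0=1\otimes E,\qquad Q_y=E\otimes1\ \text{ for }y\ge\tfrac12.$$
Define $\varphi$ and $s$ by the following coordinates. In the second row, the last tensor factor is the $M_N$ of $C'\otimes M_N$.

| | on $B_m$ | at the point $y$ of an arm | on $V'$ |
|---|---|---|---|
| $\varphi(c)$ | $\psi(c)$ | $\gamma_y(c)\otimes(1-E)+\pi\psi(c)\otimes E$ | $\eta(c)\oplus(\pi\psi(c)\otimes1)$ |
| $s(b)$ | $b\otimes E$ | $\pi(b)\otimes Q_y$ | $\big(0\oplus(\pi(b)\otimes1)\big)\otimes1_N$ |

Every entry is a homomorphism, and both rows satisfy the boundary conditions at $y=0$ and $y=1$. Statement (a) follows from (4), since padding adds only a constant representation to $\eta$.

Identity (b) is immediate in the first and last columns. For $y\le\frac12$ we have $\varphi(c)(y)=\pi\psi(c)\otimes1$, so both sides equal $\pi\psi(c)\otimes Q_y$. For $y\ge\frac12$ both sides equal $\pi\psi(c)\otimes E\otimes1$.

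Finally, $s(1)$ has normalized rank $1-1/N$ in every point evaluation. The extreme traces of a subhomogeneous algebra are the normalized traces of its irreducible representations, so (c) holds. ∎

We record two consequences. For $\tau\in T(C')$, statement (c) shows that
$$\sigma_\tau=\tfrac N{N-1}(\tau\otimes\mathrm{tr}_N)\circ s$$
is a trace on $B_m$. Splitting $\varphi(c)\otimes1$ along $s(1)$ and using (b) gives
$$\|\tau\varphi-\sigma_\tau\psi\|\le2/N\le2\varepsilon.\tag{5}$$

Next, let $\pi$ be an irreducible representation of $C'$. The homomorphism $(\pi\otimes\mathrm{id})s$ is nonzero by (c). So (b) gives
$$\|\pi\varphi(c)\|\ge\|(\pi\otimes\mathrm{id})s(\psi(c))\|\ge\inf_{\pi'}\|\pi'\psi(c)\|,\tag{6}$$
where $\pi'$ runs over the irreducible representations of $B_m$.

## 5. Proof of the theorem

### The construction

Since $\Delta$ is metrizable, we can choose a dense sequence $(g_k)$ in the unit ball of $\operatorname{Aff}(\Delta)$ in which every term occurs infinitely often.

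We construct blocks $C_k$ of strictly increasing levels, charts $a^k$ of the same levels, finite sets $\mathcal F_k\subset C_k$ of self-adjoint contractions, and maps $\varphi_k:C_k\to C_{k+1}$.

Let $C_1$ have level $0$ and the single arm $(X\times\mathbb C,1,\mathrm{ev}_0)$. Then $\kappa[1]=u$. Put $a^1_t=\mathrm{ev}_0$ and $\mathcal F_1=\{1\}$.

Suppose that $C_k$ has level $n$, and put $\varepsilon=2^{-k}$. Choose a representation $\omega$ of $C_k$ with $\|\omega(c)\|=\|c\|$ for all $c\in\mathcal F_k$. By Lemma 3(c), we can enlarge it so that $\omega\simeq K\nu_nq$.

Apply Lemma 2 to $a^k$, $q(\mathcal F_k)$, $g_k$ and $\varepsilon$, taking $m>n$ so large that every $k_{li}\ge K/\varepsilon$. This gives a diagonal map $\theta$, a chart $a^{k+1}$ and an element $b\in B_m$. The projection
$$e=\sum_{l,i}\sum_{j\le K}e_{lij}$$
commutes with $\theta(B_n)$, and every trace of $B_m$ is at most $\varepsilon$ on it.

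For each $l$, the map $c\mapsto z_le\,q^0(c)$ into the matrix algebra $z_leF_me$ is a copy of $K\nu_nq$. Let $\omega_l:C_k\to z_leF_me$ be a copy of $\omega$, and define
$$\psi(c)=(1-e)\,\theta(q(c))+\sum_l\omega_l(c).$$
Deforming each $\omega_l$ and shrinking the functions $\lambda_{lij}$ to $0$ shows that $\psi$ is homotopic to $q^0$. Moreover,
$$\|\sigma\psi-\sigma\theta q\|\le2\varepsilon\qquad(\sigma\in T(B_m)).\tag{7}$$
Proposition 4 now gives $C_{k+1}$ and $\varphi_k$.

Lift $b$ to a self-adjoint contraction $c_k\in C_{k+1}$, and let $\mathcal F_{k+1}$ contain $c_k$ and $\varphi_k(\mathcal F_k)$. Also fix a dense sequence of self-adjoint contractions in each block when it is constructed. Include in $\mathcal F_{k+1}$ the images of the first $k$ terms of the sequences for $C_1,\dots,C_k$.

Put
$$A_0=\varinjlim(C_k,\varphi_k),\qquad A=A_0\otimes\mathcal Z.$$
By (Q5), $A$ is $\mathcal Z$-stable and is a limit of unital separable subhomogeneous algebras. In particular, it is nuclear and satisfies the UCT. Below we use the same letter for an element of $C_k$ and its later images.

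### Simplicity

The composite of $\psi$ with any irreducible representation of $B_m$ contains $\omega$. By (6), $\|\pi\varphi_k(c)\|=\|c\|$ for every $c\in\mathcal F_k$ and every irreducible representation $\pi$ of $C_{k+1}$.

Thus every nonzero quotient map of $A_0$ preserves norms on the images of the sets $\mathcal F_k$. Their union is dense in the self-adjoint unit ball, so the quotient map is injective. Hence $A_0$ and $A$ are simple.

### K-theory

By Proposition 4(a), the maps $\kappa$ pass to the limit. They give an isomorphism $K_1(A_0)\cong G_1$ and a homomorphism $\kappa:K_0(A_0)\to G$ with $\kappa[1]=u$.

By Lemma 3(a), the image of $\kappa$ at level $n$ is $\rho^{-1}(\iota_n(L_n))$. These subgroups exhaust $G$, so $\kappa$ is onto.

Suppose that $x\in K_0(C_k)$ and $\kappa(x)=0$. Then $\iota_nq_*(x)=0$, so $q_*(x)=0$ at some later stage. At that stage $\tilde v_0(x)=\kappa(x)=0$, and $x=0$ by Lemma 3(a). So $\kappa$ is an isomorphism.

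### Traces and the pairing

Put $\alpha^k_t=a^k_t\circ q\in T(C_k)$. Lemma 2(a) and (7) give
$$|\alpha_t^{k+1}(c)-\alpha^k_t(c)|\le3\cdot2^{-k}\qquad(c\in\mathcal F_k,\ t\in\Delta).$$
By density, $\alpha^k_t(c)$ converges uniformly in $t$ for every element $c$ of every block. The limit defines a continuous affine map $\alpha:\Delta\to T(A_0)$, and
$$|\alpha_t(c)-\alpha_t^k(c)|\le6\cdot2^{-k}\qquad(c\in\mathcal F_k).\tag{8}$$

By Lemma 2(c) and (8), $|\alpha_t(c_k)-g_k(t)|\le4\cdot2^{-k}$. The functions $g_k$ separate points and each recurs infinitely often, so $\alpha$ is injective.

Let $\tau\in T(A_0)$, and apply (5), (7) and Lemma 2(b) to the trace it induces on $C_{k+1}$. We obtain $t_k\in\Delta$ with
$$|\tau(c)-\alpha^k_{t_k}(c)|\le5\cdot2^{-k}\qquad(c\in\mathcal F_k).$$
By (8), $\alpha_{t_k}\to\tau$. Since $\alpha(\Delta)$ is compact, $\alpha$ is onto, and hence is an affine homeomorphism.

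For $x\in K_0(C_k)$, the definition of a chart gives
$$\alpha^k_t(x)=\bar t(q_*x)=r(t)(\kappa x).$$
The same equality holds at all later stages, so it holds for $\alpha_t$. Thus the pairing is $r$.

### The order

By (Q5) and the Künneth formula, the inclusion $A_0\to A$ identifies the K-groups, the unit classes, the traces and the pairings.

Every trace is strictly positive on a nonzero projection over the simple algebra $A$. Since $r$ is onto, (Q1) gives $K_0(A)^+\subset G^+$.

Conversely, suppose that $[p]-[p']$ is a nonzero element of $G^+$. Then $\tau(p')<\tau(p)$ for every trace $\tau$. By (Q6), applied in a matrix algebra over $A$, the projection $p'$ is equivalent to a subprojection of $p$. Hence $K_0(A)^+=G^+$.

### Tracial rank

Let $U$ be any infinite-dimensional UHF algebra. By (Q5), $A\otimes U\cong A_0\otimes U$, and this algebra is $\mathcal Z$-stable.

Fix a finite subset of $A_0\otimes U$ and a nonzero positive contraction $a\in A_0\otimes U$. By simplicity, $\inf_\tau\tau(a)>0$. After an arbitrarily small perturbation, the finite set lies in the image of $C_k\otimes M_w\otimes1$, where $U=M_w\otimes U'$. We may take $k$ so large that $\varepsilon=2^{-k}$ satisfies $3\varepsilon<\inf_\tau\tau(a)$.

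Using the data of step $k$, define a homomorphism
$$\Lambda:B_n\to C_{k+1}\otimes M_N,\qquad\Lambda(f)=s\big((1-e)\theta(f)\big),$$
and put $p=\Lambda(1)=s(1-e)$. Multiplying the identity of Proposition 4(b) on the right by $p$ gives
$$(\varphi_k(c)\otimes1)\,p=\Lambda(q(c))\qquad(c\in C_k).\tag{9}$$
Taking adjoints shows that $p$ commutes with $\varphi_k(C_k)\otimes1$. For $\tau\in T(C_{k+1})$,
$$(\tau\otimes\mathrm{tr}_N)(p)=(1-1/N)\,\sigma_\tau(1-e)\ge1-2\varepsilon.$$

The algebra $U'$ contains arbitrarily large unital matrix subalgebras. By division with remainder, it contains a copy of $M_N$ whose unit has trace at least $1-\varepsilon$. Use this copy to regard $p$ as a projection in $A_0\otimes1_w\otimes U'$. Every trace is then at most $3\varepsilon$ on $1-p$. By (Q6), $1-p$ is equivalent to a projection in the hereditary subalgebra generated by $a$.

By (9), $p$ commutes with the finite set and compresses it into the image of $\Lambda\otimes\mathrm{id}_{M_w}$. This image has unit $p$ and is a quotient of $B_n\otimes M_w$. It is therefore a finite direct sum of matrix algebras over closed subsets $Y\subset[0,1]$.

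Each such $Y$ retracts onto a finite union of points and intervals, by a map arbitrarily close to the identity. To see this, partition $[0,1]$ into short closed intervals, and fix those contained in $Y$. In each remaining interval, choose a point outside $Y$. Collapse the part of $Y$ in that interval to the left of this point to its minimum, and the part to the right to its maximum.

Composing functions with these retractions gives a subalgebra of the required form, with unit $p$, that approximately contains the compressed finite set. Thus $\mathrm{TR}(A\otimes U)\le1$, and $A\in\mathcal A$.

This proves existence and the inductive limit assertion. Uniqueness is Lin's theorem, stated in the introduction. ∎

## References

- **[Ba]** H. Bauer, *Minimalstellen von Funktionen und Extremalpunkte*, Arch. Math. 9 (1958), 389–393.
- **[Bl]** B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.
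- **[CGSTW]** J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, *Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras*, arXiv:2307.06480.
- **[EHS]** E. Effros, D. Handelman and C.-L. Shen, *Dimension groups and their affine representations*, Amer. J. Math. 102 (1980), 385–407.
- **[E]** G. A. Elliott, *An invariant for simple C\*-algebras*, Canadian Mathematical Society 1945–1995, Vol. 3 (1996), 61–90.
- **[GLN]** G. Gong, H. Lin and Z. Niu, *Classification of finite simple amenable $\mathcal Z$-stable C\*-algebras*, arXiv:1501.00135.
- **[G]** K. R. Goodearl, *Notes on a class of simple C\*-algebras with real rank zero*, Publ. Mat. 36 (1992), 637–654.
- **[IR]** N. A. Ivanov and A. I. Raad, *Every classifiable stably finite C\*-algebra has an untwisted étale groupoid model*, arXiv:2611.16079.
- **[JS]** X. Jiang and H. Su, *On a simple unital projectionless C\*-algebra*, Amer. J. Math. 121 (1999), 359–413.
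- **[La]** A. J. Lazar, *Spaces of affine continuous functions on simplexes*, Trans. Amer. Math. Soc. 134 (1968), 503–525.
- **[Li]** X. Li, *Every classifiable simple C\*-algebra has a Cartan subalgebra*, Invent. Math. 219 (2020), 653–699.
- **[L1]** H. Lin, *Simple nuclear C\*-algebras of tracial topological rank one*, J. Funct. Anal. 251 (2007), 601–679.
- **[L2]** H. Lin, *Asymptotic unitary equivalence and classification of simple amenable C\*-algebras*, Invent. Math. 183 (2011), 385–450; arXiv:0806.0636.
- **[LN]** H. Lin and Z. Niu, *The range of a class of classifiable separable simple amenable C\*-algebras*, J. Funct. Anal. 260 (2011), 1–29; arXiv:0808.3424.
- **[R]** M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004), 1065–1084.
- **[T]** K. Thomsen, *Inductive limits of interval algebras: the tracial state space*, Amer. J. Math. 116 (1994), 605–620.
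- **[VK]** A. M. Vershik and S. V. Kerov, *Asymptotic theory of characters of the symmetric group*, Funct. Anal. Appl. 15 (1981), 246–255.
- **[V1]** J. Villadsen, *The range of the Elliott invariant*, J. Reine Angew. Math. 462 (1995), 31–55.
- **[V2]** J. Villadsen, *The range of the Elliott invariant of the simple AH-algebras with slow dimension growth*, K-Theory 15 (1998), 1–12.
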